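\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\overline A}
\newcommand{\bB}{\overline B}

\title[Lifting Hopf algebras by averaging]
{On Lifting Semisimple and Cosemisimple Hopf Algebras by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Many results on semisimple Hopf algebras in characteristic $0$ carry over to
semisimple and cosemisimple Hopf algebras in characteristic $p$. The reason is
the Lifting Theorem of Etingof and Gelaki \cite[Theorem 2.1]{EG}: such a Hopf
algebra has a unique lifting to the Witt vectors. Their proof locates the
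obstructions in the bialgebra cohomology of \cite{GS} and then quotes
\c{S}tefan's theorem \cite{St} that this cohomology vanishes. Other approaches
to this cohomology and to its categorical analogue have been found since (see
\cite{Ma,T,ENO,GHS}), and the theorem has been extended to fusion categories
\cite[Section 9]{ENO}. However, the proofs of lifting known to us all consist
of an obstruction theory followed by a vanishing theorem.

In this paper we give a proof which needs neither. The algebra and the
coalgebra are sums of matrix algebras and matrix coalgebras, so each lifts
separately. The only trouble is that the lifted coproduct $\Delta$ need not be
multiplicative. A classical averaging formula $f\mapsto f^\natural$ makes it
multiplicative, and we show in Proposition 1.2 that
\[
\big((f\ot g)\Delta\big)^\natural=(f^\natural\ot g^\natural)\Delta^\natural .
\]
Thus averaging takes a coassociative coproduct to a coassociative coproduct,
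which gives the existence of the lifting. It also takes a coalgebra map to a
coalgebra map, which gives uniqueness. In this way we obtain the full Lifting
Theorem (Theorem 2.1) and its functoriality (Theorem 2.2), for which \cite{EG}
needs a second vanishing theorem. We end by recalling in Theorem 3.1 how
Kaplansky's 5th conjecture follows.

Besides Wedderburn's theorem, Sections 1 and 2 quote only two textbook facts,
valid for every finite-dimensional Hopf algebra $A$ over a field \cite{LS}:
the antipode is bijective, and the form $(a,b)\mapsto\lambda(ab)$ is
nondegenerate for any nonzero integral $\lambda\in A^*$. The averaging formula
and the tensor used in it are known, and their sources are given in Section 1.
What appears to be new is the identity above and its application to the
coproduct itself.

\section{The averaging operator}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and
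$\cO=W(k)$ is its ring of Witt vectors. This is a complete discrete valuation
ring with $\cO/p=k$, whose fraction field $K$ has characteristic $0$. Put
$\cO_n=\cO/p^n$. All algebras and coalgebras are (co)associative, (co)unital
and free of finite rank over the base ring, and homomorphisms preserve
(co)units. A linear map between such modules is invertible if it is invertible
modulo $p$. We write $I$ for the identity map, $S$ for the antipode, and
$\Delta(a)=\sum a_1\ot a_2$.

In this section $A$ is a semisimple and cosemisimple Hopf algebra over $k$.
Let $\Lambda\in A$ and $\lambda\in A^*$ be the central idempotents of the
one-dimensional blocks defined by the counits of $A$ and $A^*$. Thus
$\eps(\Lambda)=\lambda(1)=1$, and for $a\in A$,
\[
a\Lambda=\Lambda a=\eps(a)\Lambda,\qquad
\sum\lambda(a_1)a_2=\sum a_1\lambda(a_2)=\lambda(a)1 .
\]
The antipode of $A^*$ is an anti-automorphism preserving the counit, so
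$\lambda\circ S=\lambda$.

\begin{lemma}
There is a tensor $e=\sum x\ot y\in A\ot A$ such that
\begin{gather}
\sum xy=1,\qquad \sum ax\ot y=\sum x\ot ya\quad(a\in A),\label{sep}\\
\sum x_1\ot y_1\ot x_2y_2=e\ot1,\qquad
\sum x_1y_1\ot x_2\ot y_2=1\ot e.\label{inv}
\end{gather}
\end{lemma}

\begin{proof}
Let $e=\sum\Lambda_1\ot S(\Lambda_2)$ and $e'=\sum S(\Lambda_1)\ot\Lambda_2$.
Both satisfy \eqref{sep}, because $\eps(\Lambda)=1$ and
\begin{align*}
\sum a\Lambda_1\ot S(\Lambda_2)&=\sum a_1\Lambda_1\ot S(a_2\Lambda_2)a_3
 =\sum\Lambda_1\ot S(\Lambda_2)a,\\
\sum aS(\Lambda_1)\ot\Lambda_2&=\sum a_1S(\Lambda_1a_2)\ot\Lambda_2a_3
 =\sum S(\Lambda_1)\ot\Lambda_2a.
\end{align*}
Hence, if $\sum x\ot y$ is either of them, then
\[
\sum\lambda(ax)y=\sum\lambda(x)ya=\lambda(\Lambda)a\qquad(a\in A).
\]
Since the form $\lambda(ab)$ is nondegenerate, it follows that $e=e'$. The
first identity in \eqref{inv} for $e$, and the second for $e'$, read
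\begin{align*}
\sum\Lambda_1\ot S(\Lambda_4)\ot\Lambda_2S(\Lambda_3)&=e\ot1,\\
\sum S(\Lambda_2)\Lambda_3\ot S(\Lambda_1)\ot\Lambda_4&=1\ot e',
\end{align*}
and both hold by the antipode axiom.
\end{proof}

Fix such a tensor $e$. Let $n\ge1$, and let $R$ be an $\cO_{n+1}$-algebra with
$R/p=A$ as an algebra. We call a linear map $f$ from $R$ to an
$\cO_{n+1}$-algebra $M$ an \emph{almost homomorphism} if it is an algebra
homomorphism modulo $p^n$. For such a map we define
\begin{equation}\label{avg}
\begin{gathered}
c_f(a,b)=f(ab)-f(a)f(b),\\
h_f(a)=\sum c_f(a,x)f(y),\qquad f^\natural=f+h_f .
\end{gathered}
\end{equation}
The bilinear map $c_f$ takes values in $p^nM$, which is killed by $p$. So in a
term containing $c_f$ or $h_f$, the arguments and all other factors matter only
modulo $p$. In particular, $h_f$ is well defined. Moreover, \emph{in such a
term we may treat almost homomorphisms as homomorphisms and use any identity
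valid in $A$, and a term with two such factors is zero.}

\begin{proposition}
Let $f:R\to M$ and $g:R\to M'$ be almost homomorphisms.

{\rm(i)} The map $f^\natural$ is an algebra homomorphism, equal to $f$ modulo
$p^n$. If $f$ is a homomorphism then $f^\natural=f$. If $u:M\to M'$ is an
algebra homomorphism then $(uf)^\natural=uf^\natural$.

{\rm(ii)} If $\Delta:R\to R\ot R$ is an almost homomorphism which reduces
modulo $p$ to the coproduct of $A$, then
\begin{equation}\label{key}
\big((f\ot g)\Delta\big)^\natural=(f^\natural\ot g^\natural)\Delta^\natural .
\end{equation}
\end{proposition}

\begin{proof}
(i) Expanding $f(abx)-f(a)f(b)f(x)$ in two ways gives
\[
c_f(ab,x)+c_f(a,b)f(x)=c_f(a,bx)+f(a)c_f(b,x).
\]
Multiply on the right by $f(y)$ and sum. By \eqref{sep} we get
\[
h_f(ab)+c_f(a,b)=h_f(a)f(b)+f(a)h_f(b),
\]
which says that $f^\natural(ab)=f^\natural(a)f^\natural(b)$. The idempotent
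$f^\natural(1)$ is $1$ modulo $p$, so it is invertible and equals $1$. The
other assertions are immediate from \eqref{avg}.

(ii) Let $F=(f\ot g)\Delta$, which is an almost homomorphism. Applying
$f\ot g$ to $\Delta(ab)=c_\Delta(a,b)+\sum a_1b_1\ot a_2b_2$ and subtracting
$F(a)F(b)$, we get
\begin{align*}
c_F(a,b)=(f\ot g)c_\Delta(a,b)&+\sum c_f(a_1,b_1)\ot g(a_2b_2)\\
&+\sum f(a_1b_1)\ot c_g(a_2,b_2).
\end{align*}
Put $b=x$, multiply on the right by $F(y)=\sum f(y_1)\ot g(y_2)$, and sum:
\begin{align*}
h_F(a)=(f\ot g)h_\Delta(a)&+\sum c_f(a_1,x_1)f(y_1)\ot g(a_2x_2y_2)\\
&+\sum f(a_1x_1y_1)\ot c_g(a_2,x_2)g(y_2).
\end{align*}
By the two identities \eqref{inv}, the two sums equal $(h_f\ot g)\Delta(a)$
and $(f\ot h_g)\Delta(a)$. Therefore
$F+h_F=\big((f+h_f)\ot(g+h_g)\big)(\Delta+h_\Delta)$.
\end{proof}

Part (i) contains the familiar rigidity of matrix algebras. Write
$A=\bigoplus_iM_{d_i}(k)$, and let $P=\bigoplus_iM_{d_i}(\cO)$.

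\begin{corollary}
An algebra $M$ over $\cO_n$ (respectively $\cO$) with $M/p\cong A$ is
isomorphic to $P/p^n$ (respectively $P$).
\end{corollary}

\begin{proof}
Start with an isomorphism $P/p\to M/p$. Given a homomorphism
$P/p^j\to M/p^j$, lift it linearly modulo $p^{j+1}$ and average. By induction
(and, over $\cO$, passage to the limit) we get a homomorphism from $P/p^n$
(respectively $P$) to $M$ which is invertible modulo $p$, hence invertible.
\end{proof}

Formula \eqref{avg} and Proposition 1.2(i) go back to Hochschild's work on
separable algebras \cite{H}. Johnson \cite{J} used the same formula to improve
approximately multiplicative maps of Banach algebras. Lemma 1.1 is also known.
The equality $e=e'$ is a case of Radford's formula for
$\sum\Lambda_2\ot\Lambda_1$ \cite{R}, and the lemma expresses that $A$ is a
separable algebra in the category of its bicomodules. The closest precedents
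we know for Proposition 1.2(ii) are the construction of bicolinear algebra
sections by Ardizzoni, Menini and \c{S}tefan \cite{AMS}, and Bichon's
observation \cite[Section 5]{B} that Haar averaging commutes with the
Hochschild differential when $S^2=I$. In both, the coacting Hopf algebra is
given in advance, whereas in \eqref{key} its coproduct is one of the maps
being corrected.

\section{The lifting theorems}

A \emph{lifting} of a Hopf algebra $A$ over $k$ is a Hopf algebra $\bA$ over
$\cO$, free of rank $\dim A$, with an identification of Hopf algebras
$\bA/p=A$. The two theorems of this section are \cite[Theorems 2.1, 2.2]{EG}.

\begin{theorem}
Let $A$ be a semisimple and cosemisimple Hopf algebra of dimension $N$
over $k$.

{\rm(i)} $A$ has a lifting $\bA$, and any two liftings are isomorphic.

{\rm(ii)} The Hopf algebra $A_0=\bA\ot_\cO K$ is semisimple and cosemisimple,
and its irreducible modules and comodules over $\overline K$ are defined over
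$K$. Moreover, $A$ and $A_0$ have the same dimensions of irreducible modules
and comodules, and the same Grothendieck rings of modules and comodules.
\end{theorem}

\begin{proof}
(i) Starting from $A_1=A$, we construct bialgebras $A_n$ over $\cO_n$ with
$A_{n+1}/p^n=A_n$. Suppose $A_n$ is given, and let $R$ be a free
$\cO_{n+1}$-module with $R/p^n=A_n$. By Corollary 1.3 for $A$ and $A^*$, the
algebras $A_n$ and $A_n^*$ are sums of matrix algebras over $\cO_n$. Lifting
their bases of matrix units to bases of $R$ and $R^*$, with the same
multiplication tables, we make $R$ and $R^*$ into algebras. Thus $R$ is both
an algebra and a coalgebra, and it reduces to the bialgebra $A_n$. Its
coproduct $\Delta$ and counit $\eps$ are therefore almost homomorphisms.

Now apply $\natural$ to the coalgebra axioms
\[
(\Delta\ot I)\Delta=(I\ot\Delta)\Delta,\qquad
(\eps\ot I)\Delta=I=(I\ot\eps)\Delta .
\]
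Since $I^\natural=I$, identity \eqref{key} gives
\[
(\Delta^\natural\ot I)\Delta^\natural=(I\ot\Delta^\natural)\Delta^\natural,
\qquad
(\eps^\natural\ot I)\Delta^\natural=I=(I\ot\eps^\natural)\Delta^\natural .
\]
By Proposition 1.2(i), $\Delta^\natural$ and $\eps^\natural$ are algebra
homomorphisms equal to $\Delta$ and $\eps$ modulo $p^n$. So
$A_{n+1}=(R,\Delta^\natural,\eps^\natural)$ is the required bialgebra.

The limit $\bA=\varprojlim A_n$ is a bialgebra over $\cO$, free of rank $N$,
with $\bA/p=A$. Left and right convolution by $I$ on
$\operatorname{End}_\cO(\bA)$ are invertible modulo $p$, hence invertible. So
$\bA$ has an antipode and is a lifting of $A$.

Given two liftings, the identity of $A$ lifts to a Hopf algebra map between
them by the existence part of Theorem 2.2 below, whose proof uses only
Section 1. This map is invertible modulo $p$, so it is an isomorphism.

(ii) By Corollary 1.3, $\bA=\bigoplus_iM_{d_i}(\cO)$ as an algebra. Let
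$V_i=\cO^{d_i}$ be the standard module of the $i$-th block, and let $E_i$ be a
diagonal matrix unit in that block. For each of the fields
$L=k,K,\overline K$, the algebra $\bA\ot L=\bigoplus_iM_{d_i}(L)$ is
semisimple, and its irreducible modules are the $V_i\ot L$. The multiplicity
of $V_l\ot L$ in $V_i\ot V_j\ot L$ is the rank of $\Delta(E_l)$ on that space.
As $\Delta(E_l)$ is idempotent, its image and kernel in $V_i\ot V_j$ are
complementary free $\cO$-modules, so this rank does not depend on $L$. This
proves all assertions about modules. For comodules, apply the same argument to
the lifting $\bA^{\,*}$ of $A^*$.
\end{proof}

\begin{theorem}
Let $A,B$ be finite-dimensional semisimple and cosemisimple Hopf algebras over
$k$, with arbitrary liftings $\bA,\bB$. Every Hopf algebra map $\phi:A\to B$
is the reduction of exactly one Hopf algebra map $\bA\to\bB$.
\end{theorem}

\begin{proof}
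Put $A_n=\bA/p^n$ and $B_n=\bB/p^n$. Bialgebra maps between Hopf algebras
respect antipodes. So it suffices to show that a bialgebra map
$\phi_n:A_n\to B_n$ lifting $\phi$ has exactly one lifting to a bialgebra map
$A_{n+1}\to B_{n+1}$.

\emph{Existence.} By Proposition 1.2(i) for $B^*$, the transpose $\phi_n^*$
lifts to an algebra map $B_{n+1}^*\to A_{n+1}^*$. So $\phi_n$ lifts to a
coalgebra map $f:A_{n+1}\to B_{n+1}$, which is an almost homomorphism. Then
$f^\natural$ is an algebra map lifting $\phi_n$. It is still a coalgebra map:
the coproducts and counits of $A_{n+1},B_{n+1}$ are homomorphisms, so
Proposition 1.2 gives
\[
(f^\natural\ot f^\natural)\Delta=\big((f\ot f)\Delta\big)^\natural
=(\Delta f)^\natural=\Delta f^\natural,\qquad
\eps f^\natural=(\eps f)^\natural=\eps .
\]

\emph{Uniqueness} (not needed for Theorem 2.1). Two liftings of $\phi_n$
differ by $p^n\chi$, where $\chi:A\to B$ is a linear map satisfying
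\[
\chi(ab)=\chi(a)\phi(b)+\phi(a)\chi(b),\qquad
\Delta\chi=(\chi\ot\phi+\phi\ot\chi)\Delta .
\]
Let $z=\sum\chi(x)\phi(y)$. By \eqref{inv}, $\Delta(z)=z\ot1+1\ot z$. Apply
$\lambda\ot I$, where now $\lambda\in B^*$ is the integral with
$\lambda(1)=1$. We get $\lambda(z)1=\lambda(z)1+z$, so $z=0$. Finally, by
\eqref{sep},
\[
\chi(a)+\phi(a)z=\sum\chi(ax)\phi(y)=\sum\chi(x)\phi(ya)=z\phi(a),
\]
and hence $\chi=0$.
\end{proof}

\section{Applications of the lifting theorems}

We have used neither $S^2=I$ nor $\dim A\ne0$ in $k$. Hence Kaplansky's 5th
conjecture for semisimple and cosemisimple Hopf algebras follows without
circularity, by the argument of \cite[Theorem 3.1]{EG}.

\begin{theorem}
The antipode of a finite-dimensional semisimple and cosemisimple Hopf algebra
$A$ over any field satisfies $S^2=I$.
\end{theorem}

\begin{proof}
For fields of characteristic $0$ this statement is the theorem of Larson and
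Radford \cite{LR}. In characteristic $p$ we may extend scalars to an algebraic
closure. Indeed, by Maschke's theorem \cite{LS} the hypotheses amount to the
existence of integrals with $\eps(\Lambda)=\lambda(1)=1$. Then $S^2=I$ on
$A_0$ by Theorem 2.1 and \cite{LR}. Restrict this equality to $\bA$ and reduce
it modulo $p$.
\end{proof}

In \cite{EG}, the lifting of quasitriangular and triangular structures and the
other applications in Section 3 are derived from Theorems 2.1 and 2.2 with no
further appeal to bialgebra cohomology. Those derivations therefore no longer
depend on it.

\end{document}
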